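\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\bC}{\mathbb C}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{Sicilian gauge theories and $\SU(2)$ flavor symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\cN=1$ Sicilian gauge theories are dual to the Maldacena--N\'u\~nez solution with $\SU(2)$ Wilson lines. Without Wilson lines this solution has an $\SU(2)_F$ isometry, which has not been found in the field theory. We derive it in four dimensions, for every simply-laced group and every genus $g\ge2$. The one dynamical assumption is that the flow ends at a fixed point with no accidental symmetry commuting with the visible $\mathrm U(1)_F$. We give explicit couplings invariant under the hyperelliptic involution, and show that the index refined by this involution forces the missing currents to exist. The conformal manifold nearby then has the same singularity as the space of flat $\SU(2)$ connections. Using the six-dimensional description, we also determine the fixed point and the Wilson lines produced by any choice of adjoint masses.
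\end{abstract}

\section{Introduction}

A superconformal field theory (SCFT) obtained from six dimensions often has more symmetry than its four-dimensional description displays. The usual way to detect this is to look for negative terms in the superconformal index, since at order $pq$ these can only come from conserved currents; see e.g.\ \cite{BG,RZ}. For a closed surface of genus $g\ge2$ without flux, the method fails. Each current is expected to come with $g$ marginal operators of the same charges, and the index sees only the positive difference $g-1$ \cite{BG,RVZ}. It takes this value whether the symmetry is present or broken.

The basic examples are the Sicilian theories of Benini, Tachikawa and Wecht \cite{BTW}, which are mass deformations of Gaiotto's $\cN=2$ theories \cite{Gaiotto}. They were identified in \cite{BTW} with the $\cN=1$ solution of Maldacena and N\'u\~nez (MN) \cite{MN}, deformed by $\SU(2)_F$ Wilson lines. The evidence included the central charges and the dimensions, $6g-6$ and $4g-3$, of the conformal manifold and of its $\mathrm U(1)_F$ locus. Two problems were left open. The locus with $\SU(2)_F$ symmetry, which is the dual of the undeformed solution, was not found. No map from couplings to Wilson lines was given either.

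Much has been learned since. Bah, Beem, Bobev and Wecht (BBBW) constructed quivers with a manifest $\mathrm U(1)_F$ for split normal bundles \cite{BBBW}. Beem and Gadde computed their index \cite{BG}, and their dualities were derived in \cite{GMTY}. Their vacua were studied through generalized Hitchin systems \cite{BGMT,XY,Yonekura}, and towers of $\SU(2)_F$ multiplets were recently obtained in supergravity \cite{BKV}. To our knowledge, however, the presence of $\SU(2)_F$ has always been inferred from six or eleven dimensions.

Our main result is a four-dimensional derivation of this symmetry. The idea is that the hyperelliptic involution $\sigma$ reverses every one-cycle. A $\mathrm U(1)_F$ Wilson line invariant under $\sigma$ must therefore equal $\pm1$, and these values are central in $\SU(2)_F$. We accordingly choose a quiver in which both $\mathrm U(1)_F$ and $\sigma$ are manifest. In it we find that the coefficient $g-1$ splits as
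\begin{equation}\label{split}
+g\quad\text{for }\sigma=+1\,,\qquad\qquad -1\quad\text{for }\sigma=-1\,.
\end{equation}
The negative term is the missing current. From it we obtain the $\SU(2)_F$ locus, of dimension $3g-3$, and the local form of the conformal manifold around it. Besides known properties of the building blocks, the derivation uses one assumption about the infrared, stated as (H) in Sec.~\ref{sec:tool}.

We then treat the second problem for the mass deformations themselves. We identify the adjoint masses with the extension class of the normal bundle, and deduce the infrared fixed point for every curve and every choice of masses. This part uses the six-dimensional origin of the theories, and the first part does not depend on it.

Sec.~\ref{sec:tool} states the criterion for enhancement and applies it to a Lagrangian example. Sec.~\ref{sec:chain} treats all groups and genera. Sec.~\ref{sec:mass} relates masses to Wilson lines, and Sec.~\ref{sec:concl} lists what remains open. Appendix~\ref{app} derives a property of the chiral ring that we need.

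\section{Currents from discrete symmetries}\label{sec:tool}

Consider an $\cN=1$ theory with an anomaly-free R-symmetry $R$ and a $\mathrm U(1)$ flavor symmetry $F$, such that
\begin{equation}\label{anom}
\tr F=\tr F^3=\tr R^2F=0\,,\qquad \tr RF^2<0\,.
\end{equation}
Let $\sigma$ be a discrete symmetry commuting with $R$, $F$ and the supercharges. We assume:
\begin{quote}
(H) The theory flows to an SCFT in which the only flavor current neutral under $F$ is that of $F$ itself.
\end{quote}
This is weaker than the assumption of no accidental symmetries, under which the central charges of these theories are computed \cite{BBBW}. It leaves open whether there are accidental currents charged under $F$.

Under (H), the superconformal R-symmetry is $R+xF$ for some $x$. Then $a$-maximization \cite{IW} and \eqref{anom} give $x=0$. Moreover, the infrared flavor algebra is compact and of rank one, so it is either $\mathfrak u(1)$ or $\mathfrak{su}(2)$.

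To decide between them we use the index
\begin{equation}
\cI=\mathrm{Tr}\,(-1)^{2j_1+2j_2}\,p^{j_2+j_1+R/2}\,q^{j_2-j_1+R/2}\,\xi^F\,,\qquad t\equiv\sqrt{pq}\,\xi\,,
\end{equation}
which can be computed in the ultraviolet. After descendants and nontrivial spin characters are removed, its coefficient at order $pq$ is \cite[Sec.~3.2]{BG}
\begin{equation}\label{mc}
\#(\text{marginal chiral operators})-\#(\text{conserved flavor currents})\,.
\end{equation}
Since $\sigma$ commutes with the superconformal algebra, \eqref{mc} holds in each eigenspace of $\sigma$ separately. Discrete refinements of the index have been used before, e.g.\ in \cite{Zwiebel}.

In our theories $\cI$ contains no negative powers of $p$ or $q$ at fixed $t$. The term $t^2=pq\,\xi^2$ is then the leading one with $F=2$, and nothing needs to be removed from it. It survives in the limit $p,q\to0$ at fixed $t$, which is the mixed Hall--Littlewood/Coulomb limit of \cite{BG}. This gives our criterion:
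\begin{quote}
\emph{If (H) holds and the coefficient of $t^2$ is negative in some eigenspace of $\sigma$, then the infrared flavor algebra is $\mathfrak{su}(2)$, with $F=2T^3$.}
\end{quote}
Indeed, \eqref{mc} then requires a current with $F=2$, which excludes $\mathfrak u(1)$. Note that if (H) fails at a fixed point, the flavor symmetry there is again strictly larger than $\mathrm U(1)_F$.

\subsection{An example}\label{sec:example}

Take the gauge group $\SU(2)_1\times\SU(2)_0\times\SU(2)_2$, with chiral fields
\[
\begin{array}{c|ccc|ccc}
&\Phi&X_\alpha&Y_\alpha&\Phi'&X'_\alpha&Y'_\alpha\\ \hline
&(\mathbf3,\mathbf1,\mathbf1)&(\mathbf3,\mathbf2,\mathbf1)&(\mathbf1,\mathbf2,\mathbf1)&(\mathbf1,\mathbf1,\mathbf3)&(\mathbf1,\mathbf2,\mathbf3)&(\mathbf1,\mathbf2,\mathbf1)\\
R&1&1/2&1/2&1&1/2&1/2\\
F&-1&1/2&1/2&1&-1/2&-1/2
\end{array}
\]
and superpotential
\begin{equation}
W=\tr\Phi[X_\alpha,X^\alpha]+\tr\Phi'[X'_\alpha,X'^\alpha]+c\,\mu_{\alpha\beta}\,\mu'^{\alpha\beta}\,,\qquad
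\mu_{\alpha\beta}=\tr X_\alpha X_\beta+Y_\alpha Y_\beta\,.
\end{equation}
This is a genus-two Sicilian theory of type $A_1$. Let $\sigma$ reverse the signs of $Y$ and $Y'$. It acts on two doublets, so it is not anomalous.

At $p=q=0$ the surviving letters are $X$ and $Y$, of weight $t^{1/2}$, and $\Phi'$ and $\bar\psi$, of weight $t$. Here $\bar\psi$ is the conjugate of the fermion in $\Phi$. The $\SU(2)_0$ invariants built from $X$ and $Y$ are generated by $A=[X_\alpha,X^\alpha]$ and $B=Y^\alpha X_\alpha$, with the single Pl\"ucker relation $\tr AB=0$. The gauge invariants of weight $t^2$ are therefore
\begin{equation}
\begin{array}{c|cc|c}
&\text{bosons}&\text{fermions}&\text{net}\\ \hline
\sigma=+1&\tr A^2,\ \tr B^2,\ \tr\Phi'^2&\tr\bar\psi A&2\\
\sigma=-1&\text{none}&\tr\bar\psi B&-1
\end{array}
\end{equation}
The ordinary index records only the sum, $+1$. The refined index shows that $\tr\bar\Phi B$ becomes a conserved current multiplet with $F=2$.

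\section{Hyperelliptic Sicilian theories}\label{sec:chain}

We now establish \eqref{split} for every $g\ge2$ and every simple, simply-laced group $G$.

\subsection{Properties of the $T_G$ theory}

Let $h$ be the Coxeter number of $G$, and let $P_k$ be its basic invariant polynomials. We label them by their degrees $k$, counted with multiplicity. Exactly one is quadratic, $P_2(x)=\tr x^2$. Let $C$ be the Chevalley involution, which is $Cx=-x^T$ for $\SU(N)$. It acts as $-1$ on a Cartan subalgebra, so
\begin{equation}\label{chev}
P_k(Cx)=(-1)^kP_k(x)\,.
\end{equation}

The $\cN=2$ theory $T_G$ has flavor symmetry $G_1\times G_2\times G_3$, with moment maps $\mu_{1,2,3}$ and flavor central charges $2h$. We define
\begin{equation}
R=I_3+\tfrac12R_{\cN=2}\,,\qquad f=I_3-\tfrac12R_{\cN=2}\,,
\end{equation}
so that $\mu_i$ has $R=f=1$. We use the following standard facts \cite{Gaiotto,GRRY,MTYY,review}.

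\paragraph{Higgs branch.} The Higgs branch chiral ring $\cR$ has the relations $P_k(\mu_1)=P_k(\mu_2)=P_k(\mu_3)$. In Appendix~\ref{app} we deduce from its known character that
\begin{equation}\label{inv}
\cR^{G_3}=\frac{\bC[\mu_1,\mu_2]}{\big(P_k(\mu_1)-P_k(\mu_2)\big)}\,,\qquad\qquad \cR^{G_1\times G_2}=\bC[\mu_3]\,,
\end{equation}
and that the first ring is a complete intersection.

\paragraph{Coulomb branch.} Put the three punctures at $z=1,-1,\infty$. The Coulomb branch ring is freely generated by the coefficients of
\begin{equation}
\phi_k=\sum_{j=0}^{k-3}u_{k,j}\,\frac{z^j\,dz^k}{(z^2-1)^{k-1}}\,.
\end{equation}

\paragraph{Exchange of two legs.} The map $z\to-z$ gives an involution of $T_G$ that commutes with the supercharges. It acts as
\begin{equation}\label{swap}
\mu_1\leftrightarrow\mu_2\,,\qquad \mu_3\to\mu_3\,,\qquad u_{k,j}\to(-1)^{j+k}u_{k,j}\,.
\end{equation}
Its trace on the $k-2$ generators $u_{k,j}$ is $0$ for even $k$ and $-1$ for odd $k$.

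\paragraph{Limits of the index.} The limit $p,q\to0$ at fixed $t$ exists for both assignments $F=\pm f$. For $F=f$ it is the Hall--Littlewood limit, and the contributing operators are those of $\cR$, with $\mu_i$ of weight $t$. For $F=-f$ they are the Coulomb branch operators, with $u_{k,j}$ of weight $t^k$.

\subsection{The chain and its symmetries}\label{sec:def}

Arrange $2g-2$ copies of $T_G$ in a chain,
\begin{equation}
\subset T^{(1)}-T^{(2)}=T^{(3)}-T^{(4)}=\ \cdots\ =T^{(2g-3)}-T^{(2g-2)}\supset\ .
\end{equation}
Each of the $g-1$ single lines is a \emph{bridge}, which joins the third legs of two blocks. Each of the $g-2$ \emph{double edges} joins first leg to first leg and second leg to second leg. At each end a \emph{loop} joins legs 1 and 2 of the same block. Every edge carries a gauge group $G$, acting on its two legs through the identity and through $C$. If the legs have moment maps $\mu$ and $\mu'$, the gauge moment map is $\mu+C\mu'$.

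The \emph{middle link} connects $T^{(g-1)}$ to $T^{(g)}$ and divides the chain into a left and a right half. It carries $\cN=1$ vector multiplets. Every other edge carries an $\cN=2$ vector multiplet, with adjoint chiral field $\Phi$. The superpotential is the sum of
\begin{equation}\label{W}
\begin{aligned}
&c\,\tr\mu_3\,C\mu_3'&&\text{on the middle link, if $g$ is even,}\\
&c\,\big(\tr\mu_1\,C\mu_1'+\eta\,\tr\mu_2\,C\mu_2'\big)&&\text{on the middle link, if $g$ is odd,}\\
&\tr\Phi\,(\mu_1+\epsilon\,C\mu_2)&&\text{on the left loop,}\\
&\tr\Phi\,(\mu+C\mu')&&\text{on every other edge.}
\end{aligned}
\end{equation}
Here $c\neq0$, and $\epsilon,\eta=\pm1$ are signs that will select a spin structure. We set $\eta=1$ for even $g$. The two gauge couplings on each double edge are taken equal, which leaves $2g-1$ independent gauge couplings.

For $\epsilon=\eta=1$ this is one of the BBBW quivers. For odd $g$ and $(\epsilon,\eta)=(1,-1)$ it is a pure mass deformation of the $\cN=2$ theory, by
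\begin{equation}\label{KW}
\delta W=m\,(\tr\Phi_1^2-\tr\Phi_2^2)
\end{equation}
on the middle link. When $\Phi_{1,2}$ are integrated out, the squares of the moment maps cancel because $\tr\mu_1^2=\tr\mu_2^2$, much as in the flow of Klebanov and Witten \cite{KW}.

\paragraph{Continuous symmetries.} Let $F=f$ on the left half and $F=-f$ on the right half, where $\Phi$ has $R=-f=1$. The superpotential has $R=2$ and $F=0$. Each leg contributes $-h/2$ to the gauge anomaly of $R$, and $h/2$ to that of $f$. The gaugino contributes $h$ to the first, and the fermion in $\Phi$ contributes $-h$ to the second. Hence $R$ and $F$ are anomaly free on every edge.

The two halves have the same field content, so all 't~Hooft anomalies odd in $F$ vanish. An $\cN=2$ sector has $\tr Rf^2=4a-5c$ in terms of its central charges. This is zero for a vector multiplet and $-h\dim G/6$ for $T_G$. Thus \eqref{anom} holds, with
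\begin{equation}\label{RFF}
\tr RF^2=-\tfrac13(g-1)\,h\dim G\,.
\end{equation}

\paragraph{The involution.} Let $\sigma$ act by \eqref{swap} on every block. It fixes the vector multiplets on the bridges and exchanges the two on each double edge. On the loops it acts by $C$, with an extra factor $\epsilon$ on the field $\Phi$ of the left loop. If $\eta=-1$ we also compose with $e^{i\pi f}$ on the right half. The superpotential \eqref{W} is invariant under this transformation.

The theta angles are preserved as well. In a background with instanton numbers $n_{1,2,3}$, the exchange \eqref{swap} can at most produce a phase $\exp(i\sum\alpha_in_i)$. Since it is an involution, $\alpha_1+\alpha_2=2\alpha_3=0$ modulo $2\pi$. The phase therefore cancels on a loop, where $n_1=n_2$, and on a bridge, where two blocks contribute. On a double edge it is absorbed in the origin of the relative theta angle, as is the shift by $\pi h$ due to $e^{i\pi f}$. Equality of couplings is meant in this convention. Finally, $\Phi\to-\Phi$ acts on an even number, $2h$, of zero modes.

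\subsection{Evaluating the index}

Let $n=\lfloor g/2\rfloor$, and weight $\sigma$-odd states by a fugacity $s=\pm1$. We will show that
\begin{equation}\label{main}
\cI\big|_{p=q=0}=\prod_k\frac1{(1-t^k)^{m_k^+}\,(1-s\,t^k)^{m_k^-}}\,,
\end{equation}
where
\begin{equation}\label{mk}
m_k^++m_k^-=(k-1)(g-1)\,,\qquad
m_k^+-m_k^-=\begin{cases}g+1&k\text{ even,}\\ \epsilon+n-\eta\,(n+1)&k\text{ odd.}\end{cases}
\end{equation}
In this limit the $\cN=1$ vector multiplets have no letters and only impose gauge invariance. No contributing operator of the right half is charged under the middle gauge groups. The index is therefore a product of two factors.

\paragraph{The right half.} This half has $g-1$ blocks, one loop, $g-1-n$ bridges and $n-1$ double edges. Its Coulomb branch ring is freely generated by the $u_{k,j}$ and the $P_k(\Phi)$. For each $k$ the number of generators is
\begin{equation}\label{Rdim}
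(g-1)(k-2)+1+(g-1-n)+2(n-1)=(k-1)(g-1)+n-1\,.
\end{equation}
In the trace of $\sigma$, the loop gives $(-1)^k$ by \eqref{chev}, a bridge gives $1$, and a double edge gives $0$. Including the blocks and the overall factor $\eta^k$, the trace is
\begin{equation}\label{Rtr}
g-n\quad(k\text{ even})\,,\qquad\qquad-\eta\,(n+1)\quad(k\text{ odd})\,.
\end{equation}

\paragraph{The left half.} Each block contributes a copy of $\cR$. Each $\cN=2$ edge contributes an adjoint fermion $\bar\psi$ of weight $t$, which transforms under all symmetries like $\partial W/\partial\Phi$. We need only the character of the gauge group extended by $\sigma$. In it, a bosonic and a fermionic generator with the same weight and transformation cancel.

Because the first ring in \eqref{inv} is a complete intersection, its character is that of
\begin{equation}\label{koszul}
\bC[\mu_1,\mu_2]\otimes\Lambda[\zeta_k]\,.
\end{equation}
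Here $\zeta_k$ is a gauge-singlet fermion of weight $t^k$ that stands for the relation $P_k(\mu_1)-P_k(\mu_2)$. The relation changes sign under \eqref{swap}, so $\zeta_k$ is $\sigma$-odd.

Now remove the blocks $T^{(a)}$ one at a time, starting from $a=g-1$. At each step the gauge groups immediately to the right of the block act on that block alone, so we may project it onto singlets.
\begin{itemize}
\item If $a$ is even, these groups are $G_1\times G_2$. The block becomes $\bC[\mu_3]$, which cancels $\bar\psi$ on the bridge to its left.
\item If $a>1$ is odd, the group is $G_3$. The block becomes \eqref{koszul}. The generators $\mu_1$ and $\mu_2$ cancel the two fermions on the double edge to its left, and the $\zeta_k$ remain.
\item If $a=1$, the block again becomes \eqref{koszul}. The fermion on the loop cancels $\mu_1+\epsilon\,C\mu_2$. What remains are the $\zeta_k$ and the invariants of $\nu=\mu_1-\epsilon\,C\mu_2$. Since $\sigma$ sends $\nu$ to $-\epsilon\,C\nu$, the generator $P_k(\nu)$ has parity $\epsilon^k$.
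\end{itemize}
There are $n$ odd values of $a\le g-1$. For each $k$ we are left with one boson of parity $\epsilon^k$ and $n$ odd fermions. Their net number is $1-n$, and the net trace of $\sigma$ is $\epsilon^k+n$. Adding these to \eqref{Rdim} and \eqref{Rtr} gives \eqref{mk}.

\paragraph{The enhancement.} For $k=2$ we get $m_2^+=g$ and $m_2^-=-1$, so
\begin{equation}
\cI\big|_{p=q=0}=1+(g-s)\,t^2+O(t^3)\,.
\end{equation}
This is \eqref{split}, and it agrees with the direct count in Sec.~\ref{sec:example}. By the criterion of Sec.~\ref{sec:tool}, we obtain our main result:
\begin{quote}
\emph{For every simply-laced $G$, every $g\ge2$ and every choice of signs, the chain \eqref{W} has infrared flavor algebra $\mathfrak{su}(2)_F$, provided (H) holds.}
\end{quote}
From \eqref{RFF}, the flavor central charge is $-6\tr R\,(T^3)^2=\frac12(g-1)\,h\dim G$.

The ultraviolet origin of the current can be read off from the calculation. The $n$ fermions $\zeta_2$ correspond to the operator $\tr\bar\Phi\nu$ on the left loop, and to
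\begin{equation}
\tr\bar\Phi_1(\mu_1-C\mu_1')-\tr\bar\Phi_2(\mu_2-C\mu_2')
\end{equation}
on each left double edge. Classically $\bar D^2$ annihilates them, because $\tr\mu_1^2=\tr\mu_2^2$. Quantum effects can lift them only by pairing them with $\sigma$-odd chiral operators of the same charges. These are the differences $\tr\Phi_1^2-\tr\Phi_2^2$ on the right double edges, and there are only $n-1$ of them.

\subsection{The conformal manifold near the enhanced point}

For $G=\SU(N)$ we now assume $(g-1)(N-1)>2$. This omits three cases, in which the operators dual to wrapped M2-branes have $R\le2$. We claim that the marginal operators form the $\SU(2)_F$ representation
\begin{equation}\label{marg}
(3g-3)\times\mathbf1\ \oplus\ g\times\mathbf3\,.
\end{equation}

We need the unrefined index at order $pq$. The operators counted by the index of $T_G$ carry the same charge under the centers of the three flavor groups. A gauge-invariant operator is therefore charged on every block or on none. In the first case it has order at least $(pq)^{(g-1)(N-1)/2}$ for $\SU(N)$, and at least $(pq)^{3(g-1)}$ for types $D$ and $E$, so it does not contribute.

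In the second case the scalar terms of order $pq$ are $t^2$, $pq$ and $(pq/t)^2$. The first has coefficient $g-1$, as we found above. So does the last, by exchanging the two halves. The neutral term is counted as follows.
\begin{itemize}
\item An $\cN=2$ edge gives $\tr W_\alpha^2$, $\tr\Phi\mu$ and $\tr\Phi\,C\mu'$, minus the current $\tr\bar\Phi\Phi$.
\item An $\cN=1$ edge gives $\tr W_\alpha^2$ and $\tr\mu\,C\mu'$.
\item A block gives minus the current of $f$.\footnote{For $G=\SU(2)$ each end block splits into $X$ and $Y$, as in Sec.~\ref{sec:example}. This gives one more current and one more cubic operator. Both are $\sigma$-even, and they cancel.}
\end{itemize}
The neutral coefficient is thus $2(3g-3)-(2g-2)=4g-4$. By \eqref{mc}, the marginal operators are obtained by adding back the three currents of $\SU(2)_F$:
\begin{equation}
(g-1)(\xi^2+\xi^{-2})+4g-4+(\xi^2+1+\xi^{-2})=3g-3+g\,(\xi^2+1+\xi^{-2})\,.
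\end{equation}
This is \eqref{marg}.

Near any $\cN=1$ SCFT, the conformal manifold is the quotient of the space of marginal couplings by the complexified flavor group \cite{GKSTW}. Up to finite identifications, we obtain
\begin{equation}\label{local}
\mathcal M_C\ \simeq\ \bC^{3g-3}\times\big(\bC^g\otimes\mathfrak{sl}_2\big)/\!\!/\,\mathrm{SL}(2,\bC)\,.
\end{equation}
The singlet couplings are all exactly marginal and preserve $\SU(2)_F$. They sweep out the locus of dimension $3g-3$ predicted in \cite{BTW}. Triplet couplings in a common Cartan subalgebra give the $\mathrm U(1)_F$ locus, of dimension $4g-3$. Generic ones give dimension $6g-6$.

The adjoint masses and the terms $\tr\mu^2$ omitted from \eqref{W} all have $R=2$. Turning them on with small coefficients moves the fixed point within \eqref{local}. The enhanced point therefore lies on the same conformal manifold as the theories of \cite{BTW} in which every adjoint is massive.

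\subsection{Comparison with the geometry}

\paragraph{Flat connections.} Near the trivial connection, the moduli space of flat $\SU(2)$ connections on a curve $\Sigma$ is $\big(H^1(\Sigma,\cO)\otimes\mathfrak{sl}_2\big)/\!\!/\,\mathrm{SL}(2,\bC)$ \cite{NS,Laszlo}. Together with the $3g-3$ moduli of $\Sigma$, this is exactly \eqref{local}. The match of dimensions in \cite{BTW} thus extends to a match of singular spaces.

\paragraph{The hyperelliptic locus.} Insert $\sigma$ in the neutral count above. A bridge gives $2$, a double edge $0$, a loop $1+0-1=0$, and a block $-1$. The total is zero. The current of $F$ contributes $-1$ to this total. The neutral members of the $g$ triplets contribute $-g$, since their $F=2$ partners are even and the charged currents are odd.

Hence $\sigma$ has trace $g+1$ on the singlets, so $2g-1$ of them are even and $g-2$ are odd. This is the action of the hyperelliptic involution on the deformations of a curve. In particular, for $g>2$ the symmetry $\SU(2)_F$ persists along directions that break $\sigma$.

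\paragraph{Spin structures.} The $\SU(2)_F$ compactification has normal bundle $L\oplus L$, with $L^2=K$ the canonical bundle. The coefficients of the spectral curve of one Higgs field lie in $H^0(L^k)$ \cite{XY}. The virtual space $H^0(L^k)-H^1(L^k)$ has dimension $(k-1)(g-1)$, as in \eqref{mk}.

Lift the hyperelliptic involution to an involution of $L$. It acts by a sign $e_w$ on the fibre over each of the $2g+2$ fixed points. By the holomorphic Lefschetz formula, its trace on the virtual space is $\frac12\sum_we_w^k$. For even $k$ this equals $g+1$, again as in \eqref{mk}.

For odd $k$ the trace equals its value at $k=1$, which is $\pm2h^0(L)$. Indeed, all sections of $L$ have the same parity, since the product of an even and an odd one would be a section of $K$ with $2g+2$ zeros. Serre duality gives $H^1(L)$ the opposite parity. When $G$ has an invariant of odd degree, comparison with \eqref{mk} therefore gives
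\begin{equation}\label{spin}
h^0(L)=0,\quad 1,\quad \tfrac{g+1}2,\quad\tfrac{g-1}2\qquad\text{for}\qquad(\epsilon,\eta)=(+,+),\ (-,+),\ (+,-),\ (-,-)\,.
\end{equation}
Both even and odd spin structures occur in every genus.

\section{From adjoint masses to Wilson lines}\label{sec:mass}

We now take the $\cN=2$ theory on an arbitrary smooth curve $\Sigma$ and turn on arbitrary adjoint masses. This section uses two inputs from six dimensions.

First, the $(2,0)$ theory can be compactified with any holomorphic rank-two normal bundle $V$ such that $\det V=K$. After a further reduction on a circle, its superpotential is \cite{Yonekura}
\begin{equation}\label{5d}
W\propto\int_\Sigma\varepsilon^{ij}\tr\varphi_i\,\bar D\varphi_j\,,
\end{equation}
where $\varphi$ is an adjoint-valued section of $V$. The hermitian metric on $V$ enters only the D-terms, and we make the usual assumption that it does not affect the infrared fixed point.

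Second, we take over the known fixed points. If $V\otimes K^{-1/2}$ is a flat $\SU(2)$ bundle, the fixed point is the MN theory with those Wilson lines \cite{BTW}. If $V$ is a sum of line bundles of unequal degrees, it is the BBBW theory with those degrees \cite{BBBW}.

\subsection{Masses as an extension class}

The $\cN=2$ theory has $V=\cO\oplus K$, with components $\varphi_1$ and $\varphi_2$. Its dimension-two Coulomb branch operators are the coefficients of the quadratic differential $\phi_2=\tr\varphi_2^2$. A mass term is a linear function of them. By Serre duality it has the form
\begin{equation}\label{mass}
\delta W=\int_\Sigma\beta\,\phi_2\,,\qquad \beta\in H^1(K^{-1})=H^0(K^2)^*\,.
\end{equation}

Now change the holomorphic structure of $V$ to $\bar\partial(\varphi_1,\varphi_2)=(\bar\partial\varphi_1+\beta\varphi_2,\ \bar\partial\varphi_2)$. Up to the normalization of $\beta$, this adds precisely \eqref{mass} to \eqref{5d}. No terms of order $\beta^j$ with $j>1$ can arise in four dimensions. They would multiply a chiral operator with $R=2$ and $f=-2j$, whereas chiral operators obey $|f|\le R$. The mass-deformed theory is therefore the compactification on the extension
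\begin{equation}\label{ext}
0\longrightarrow\cO\longrightarrow V_\beta\longrightarrow K\longrightarrow0
\end{equation}
with class $\beta$.

\subsection{The infrared fixed point}

For $\beta\ne0$, let $D$ be an effective divisor of least degree such that \eqref{mass} vanishes on $H^0(K^2(-D))$. Write $d=\deg D$. We claim that the flow ends as follows:
\begin{equation}\label{table}
\begin{array}{l|l}
d\ge g&\text{MN, with the irreducible Wilson lines of }V_\beta\otimes K^{-1/2}\\[2pt]
d=g-1,\ \ 2D\not\sim K&\text{MN with }\mathrm U(1)_F\text{, with Wilson lines }\cO(D)\otimes K^{-1/2}\\[2pt]
d=g-1,\ \ 2D\sim K&\text{MN with }\SU(2)_F\text{, with spin structure }\cO(D)\\[2pt]
d\le g-2&\text{BBBW, with degrees }(2g-2-d,\ d)
\end{array}
\end{equation}

The subbundles of an extension were classified by Lange and Narasimhan \cite{LN}, and we recall their argument. A line subbundle of $V_\beta$ of positive degree maps nontrivially to $K$, so it is $K(-E)$ for some effective divisor $E$. The inclusion $K(-E)\to K$ lifts to $V_\beta$ exactly when $\beta$ maps to zero in $H^1(K^{-1}(E))=H^0(K^2(-E))^*$. For $E$ of least degree the lift is a subbundle, since otherwise its saturation would give a smaller divisor.

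If $d\ge g$, all line subbundles thus have degree below $g-1$, and $V_\beta$ is stable. The theorem of Narasimhan and Seshadri \cite{NS} then gives a unique irreducible flat $\SU(2)$ connection on $V_\beta\otimes K^{-1/2}$. This is the first line of \eqref{table}.

If $d\le g-1$, there is a second exact sequence,
\begin{equation}
0\longrightarrow K(-D)\longrightarrow V_\beta\longrightarrow\cO(D)\longrightarrow0\,,
\end{equation}
with some class $\gamma$. As in \eqref{mass}, it presents the theory as the one for $K(-D)\oplus\cO(D)$, perturbed by $\int\gamma\tr\tilde\varphi^2$. Here $\tilde\varphi$ is the scalar valued in $\cO(D)$. Rescaling $\gamma$ does not change the bundle, so we may take the perturbation to be arbitrarily small.

For $d<g-1$, the scalar in the summand of lower degree has superconformal R-charge greater than one \cite[Sec.~2.2]{BBBW}, and the perturbation is irrelevant. For $d=g-1$ it is marginal, with a single nonzero $\mathrm U(1)_F$ charge, so it is marginally irrelevant \cite{GKSTW}. In both cases the flow returns to the theory for $K(-D)\oplus\cO(D)$. This gives the other three lines.

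\paragraph{Explicit masses.} Take $d\le g-1$ distinct points $x_i$, and nonzero $m_i$ in
\begin{equation}\label{points}
\delta W=\sum_{i=1}^d m_i\,\phi_2(x_i)\,.
\end{equation}
Any effective divisor of degree at most $2g-3$ imposes independent conditions on $H^0(K^2)$. Hence no divisor of lower degree works, and $D=\sum x_i$. These masses give $\SU(2)_F$ exactly when the $x_i$ are the $g-1$ double zeros of a holomorphic one-form. For $d\le g-2$ they lead to the BBBW theories instead, and the ratio $27/32$ of central charges found in \cite{TW} does not apply.

\paragraph{The missing modulus.} The classes with $d\le g-1$ form a set of dimension at most $2g-2$, so a generic $V_\beta$ is stable. By \eqref{ext} it always has a section. This section is unique up to scale when the quadratic form $\omega\mapsto\int\beta\,\omega^2$ on $H^0(K)$ is nondegenerate. That holds generically, as one sees by taking \eqref{points} with $g$ general points. A generic $V_\beta$ therefore determines $\beta$ up to scale.

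The masses thus fill out $3g-4$ dimensions inside the generalized theta divisor $\{h^0(V)>0\}$. This extension map was studied in \cite{Bertram}. It accounts for the observation in \cite{BTW} that gauge couplings and mass ratios fall one short of $6g-6$: the remaining direction is transverse to the theta divisor.

\subsection{Four-dimensional checks}

\paragraph{The chain.} Let $g=2n+1$, and let $\pi:\Sigma\to\mathbb P^1$ be a hyperelliptic curve $y^2=\prod(x-b_i)$. The odd quadratic differentials are $Q(x)\,dx^2/y$ with $\deg Q\le2n-2$. Since $K=\pi^*\cO(2n)$, the odd masses are the pullbacks of classes in $H^1(\mathbb P^1,\cO(-2n))$.

At weak coupling the middle link lies over an annulus enclosing half of the branch points, where $y\propto x^{n+1}$. The mass \eqref{KW} then picks out the coefficient of $x^{n-1}$ in $Q$. This is the class of the extension
\begin{equation}
0\to\cO\to\cO(n)\oplus\cO(n)\to\cO(2n)\to0
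\end{equation}
defined by the section $(1,x^n)$. The middle bundle is rigid, so small $\sigma$-odd corrections to $\beta$ do not change it.

We find $V_\beta=L\oplus L$ with $L=\pi^*\cO(n)$, so that $h^0(L)=(g+1)/2$. Both the symmetry and this value agree with the four-dimensional result \eqref{spin}.

\paragraph{Masses supported at a point.} At weak coupling, consider a block with three distinct edges attached at $x=0,1,\infty$. With $u_i=\tr\Phi_i^2$, the differential on this block is
\begin{equation}
\phi_2=\Big[\frac{u_1}{x^2}+\frac{u_2}{(x-1)^2}+\frac{u_3-u_1-u_2}{x(x-1)}\Big]dx^2\,.
\end{equation}
The deformation $\delta W=\phi_2(x)$ gives the three adjoints masses $M_i$ with
\begin{equation}
(M_1^{-1},\,M_2^{-1},\,M_3^{-1})\ \propto\ (-x,\ x-1,\ 1)\,.
\end{equation}
Integrating them out produces $-\frac14\sum_iM_i^{-1}\tr(\mu_i+C\mu_i')^2$. The operator $\tr\mu^2$ of this block appears with a coefficient proportional to $\sum_iM_i^{-1}$, which vanishes for every $x$.

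Do this on $d$ pairwise non-adjacent blocks. The result is the BBBW quiver with degrees $(2g-2-d,\,d)$, perturbed by the terms $\tr\mu'^2$ of the neighboring blocks. These terms are irrelevant for $d<g-1$ and marginally irrelevant for $d=g-1$. This reproduces the degrees in \eqref{table} without using \eqref{5d}.

\section{Conclusions}\label{sec:concl}

We have located the $\SU(2)_F$ point of the Sicilian theories for all simply-laced groups and all genera $g\ge2$, and determined the conformal manifold around it apart from three low cases. The derivation is four-dimensional and rests on (H), which we have not proved. With six-dimensional input we have also found the endpoint of every adjoint mass deformation.

Several questions remain. The symmetry is not manifest in our quivers. In Sec.~\ref{sec:example} the two charged currents generate $\delta\Phi\propto B$ and $\delta\Phi'\propto B'$, which commute classically, and it would be interesting to compute the quantum effect that closes the algebra. The map to Wilson lines should be extended off the theta divisor and to punctured surfaces. Finally, the criterion of Sec.~\ref{sec:tool} is not specific to the $(2,0)$ theory. It may reveal the flavor symmetries of $(1,0)$ theories at higher genus, wherever a quiver with a manifest hyperelliptic involution is available.

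\appendix
\section{Invariant operators of $T_G$}\label{app}

Here we derive \eqref{inv}. Let $\kappa(a)=\det_{\mathrm{adj}}(1-ta)^{-1}$ be the character of $\bC[\mu]$. The Hall--Littlewood index of $T_G$ has the form \cite{GRRY,review}
\begin{equation}
\ch\cR=\sum_\lambda c_\lambda(t)\prod_{i=1}^3\kappa(a_i)\,H_\lambda(a_i)\,,\qquad c_0=\prod_k(1-t^k)^2\,.
\end{equation}
The Hall--Littlewood polynomials $H_\lambda$ are orthogonal for the Haar measure multiplied by $\kappa$, and $H_0=1$. Therefore $\int da\,\kappa H_\lambda=\delta_{\lambda0}\prod_k(1-t^k)^{-1}$, and
\begin{equation}\label{char}
\ch\cR^{G_3}=\kappa(a_1)\,\kappa(a_2)\prod_k(1-t^k)\,.
\end{equation}

Let $\mathcal A=\bC[\mu_1,\mu_2]/(P_k(\mu_1)-P_k(\mu_2))$. By Kostant's theorem \cite{Kostant}, the map $x\mapsto(P_k(x))$ is flat, with reduced and irreducible fibres. Hence $\mathcal A$ is a complete intersection and an integral domain, and its character is the right side of \eqref{char}.

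The chiral ring relations give a homomorphism $\mathcal A\to\cR^{G_3}$. On the Higgs branch, $\mu_1$ can take any regular semisimple value \cite{Yonekura,review}. The relations make $\mu_2$ conjugate to it, and by the flavor symmetry every such conjugate pair occurs. These pairs are dense in the variety defined by $\mathcal A$, so the homomorphism is injective. The characters agree, so it is an isomorphism.

Taking $G_2$ invariants gives $\cR^{G_2\times G_3}=\bC[\mu_1]$. Permuting the legs gives the second statement in \eqref{inv}.

\end{document}
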